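\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclarePairedDelimiter{\abs}\lvert\rvert
\DeclarePairedDelimiter{\gen}\langle\rangle
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\x}{\times}
\newcommand{\ph}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ach}{A^{\mathrm{char}}(\mathcal F)_{(p)}}

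\title[Transfer from two congruences]{Transfer for Burnside rings of saturated fusion systems from two congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reeh proved that the $p$-local Burnside ring of a $p$-group is closed under averaging marks over the conjugacy classes of a saturated fusion system. We give a short proof from the saturation axioms. We write down the characteristic idempotent with rational coefficients, and use two congruences to show that these coefficients are $p$-integral. No characteristic biset, stabilization algorithm or $p$-adic limit is needed. The existence and uniqueness of the characteristic idempotent, and Reeh's formulas for it and for its action, follow from the same argument.
\end{abstract}
\maketitle

\section{Introduction}
A saturated fusion system $\F$ on a finite $p$-group $S$ behaves like the conjugation in a finite group with Sylow subgroup $S$, although no such group need exist. In transfer arguments the missing group is replaced by the characteristic idempotent of $\F$, a $p$-local combination of bisets found by Ragnarsson \cite{Ra}. Reeh \cite{Re} constructed a transfer from the $p$-local Burnside ring of $S$ to that of $\F$, and used it to describe this idempotent.

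Here we reprove Reeh's theorems by going the opposite way: we check that an explicit rational combination of bisets is $p$-integral, and obtain the transfer by composing with it.

To state the results, let $A(S)$ be the Burnside ring of $S$. For $Q\leq S$, the \emph{mark} $\Phi_Q\colon A(S)\to\Z$ is the ring homomorphism that counts $Q$-fixed points. An element is \emph{$\F$-stable} if its marks are constant on each $\F$-conjugacy class $[Q]_\F$, and such elements form the subring $A(\F)$. Subscripts $(p)$ and $\Q$ denote extension of scalars to $\Zp$ and $\Q$. The main theorem of \cite{Re} is the following.

\begin{introthm}\label{thmA}
Let $\F$ be saturated. For every $X\in A(S)_{(p)}$ there is a unique $\pi(X)\in A(\F)_{(p)}$ such that
\begin{equation}\label{eqA}
\Phi_Q(\pi(X))=\frac1{\abs{[Q]_\F}}\sum_{Q'\in[Q]_\F}\Phi_{Q'}(X)\qquad\text{for all }Q\leq S.
\end{equation}
The map $\pi$ is $A(\F)_{(p)}$-linear and fixes every element of $A(\F)_{(p)}$.
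\end{introthm}

Let $A(S_1,S_2)\cong A(S_2\x S_1)$ be the Grothendieck group of finite bisets with $S_1$ acting on the right and $S_2$ on the left. Neither action is assumed free. An \emph{$\F$-graph with domain $P$} is a subgroup
\[\Delta(P,\ph)=\{(\ph(u),u)\mid u\in P\}\leq S\x S,\qquad \ph\in\F(P,S).\]
We put $\Delta(P)=\Delta(P,\id)$ and $[P,\ph]=[(S\x S)/\Delta(P,\ph)]$. Linear combinations of these bisets are called \emph{$\F$-generated}. Let $\Ach$ consist of the $\F$-generated elements of $A(S,S)_{(p)}$ that are left and right $\F$-stable (see section \ref{secBisets}). Such an element $X$ is \emph{characteristic} if $\Phi_1(X)/\abs S$ is a unit of $\Zp$.

\begin{introthm}\label{thmB}
A saturated fusion system $\F$ has exactly one characteristic idempotent $\omega=\omega_\F\in A(S,S)_{(p)}$. Its marks are
\begin{equation}\label{eqB}
\Phi_D(\omega)=\begin{cases}\abs S/\abs{\F(P,S)}&\text{if $D$ is an $\F$-graph with domain $P$,}\\ 0&\text{if $D$ is not an $\F$-graph.}\end{cases}
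\end{equation}
With $\mu$ the M\"obius function of the subgroup poset, the coefficient of $[P,\ph]$ in $\omega$ is
\begin{equation}\label{eqCoeff}
\frac{\abs S}{\Phi_{\Delta(P,\ph)}([P,\ph])}\sum_{P\leq Q\leq S}\frac{\abs{\{\psi\in\F(Q,S)\mid\psi|_P=\ph\}}}{\abs{\F(Q,S)}}\,\mu(P,Q).
\end{equation}
\end{introthm}

\begin{introthm}\label{thmC}
For $i=1,2$, let $\F_i$ be saturated on $S_i$, with characteristic idempotent $\omega_i$. If $X\in A(S_1,S_2)_{(p)}$, then $\omega_2\circ X\circ\omega_1$ is left $\F_2$-stable and right $\F_1$-stable, and for every $D\leq S_2\x S_1$,
\begin{equation}\label{eqC}
\Phi_D(\omega_2\circ X\circ\omega_1)=\frac1{\abs{[D]_{\F_2\x\F_1}}}\sum_{D'\in[D]_{\F_2\x\F_1}}\Phi_{D'}(X).
\end{equation}
\end{introthm}

\begin{introthm}\label{thmD}
If $\F$ is saturated, the quotient $q(X)=X/S$ by the right action is a ring isomorphism $\Ach\to A(\F)_{(p)}$. It takes $\omega\circ[P,\id]\circ\omega$ to $\beta_P:=\pi([S/P])$. As $P$ runs over the $\F$-conjugacy classes, these elements form $\Zp$-bases of the two rings.
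\end{introthm}

Formula \eqref{eqB} defines an element $\omega$ over $\Q$, and the whole difficulty is to show that $p$ divides none of its denominators. Let $P$ be fully normalized, let $c$ be the coefficient of $[P,\id]$ in $\omega$, and put
\begin{equation}\label{eqnw}
n=\frac{\abs{\F(P,S)}}{[S:C_SP]},\qquad w=[N_SP:P].
\end{equation}
If the coefficients at larger subgroups are $p$-integral, counting orbits shows that $n$ is an integer and that
\[nc\equiv0\quad\text{and}\quad wc\equiv 1/n\qquad\text{modulo }\Zp.\]
For $P<S$ the prime $p$ divides $w$. The two congruences then force both $p\nmid n$ and $c\in\Zp$.

\subsection*{Earlier results on transfer and characteristic idempotents}
We know of two earlier routes to these formulas. Both rest on the characteristic bisets that Broto--Levi--Oliver build by adding orbits inductively \cite[Proposition 5.5]{BLO}, and both continue with a second construction.

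Ragnarsson \cite{Ra} obtains $\omega_\F$ from such a biset as a $p$-adic limit, and then proves that it is unique and $p$-local. Boltje--Danz \cite[\S7]{BD} compute its marks. They also show that \eqref{eqB} gives a rational idempotent for any fusion system, while relying on Ragnarsson's theorem for integrality in the saturated case.

Reeh \cite{Re} constructs $\pi$ by an algorithm that adds and removes orbits. Its divisions are justified by a prime-to-$p$ count \cite[Proposition 1.16]{BCGLO}, whose proof uses a characteristic biset. He then applies the algorithm to a product of fusion systems, which requires the saturation of products \cite[Lemma 1.5]{BLO}.

Our proof uses none of these results. It has one induction, and the prime-to-$p$ count, in the form $p\nmid n$, is a by-product. Several of the ingredients are nevertheless borrowed. The rational element $\omega$, and Lemma \ref{lemProduct} for left-free bisets, are in \cite[\S\S2, 7]{BD}. Lemma \ref{lemOrbits} is the orbit count behind the classical congruences for marks \cite[Chapter 1]{tD}. Comparing a subgroup with a fully normalized conjugate through their normalizers is the method of \cite{BLO} and \cite{Re}; see \cite{GR} for the case of graphs. The sums of coefficients in our Step 2 appear in \cite[\S5]{Ra}. Dividing out one action of a given characteristic element is used to obtain prime-to-$p$ statements in \cite{BCGLO} and \cite[\S6]{RS}. What we add is that these ideas apply to $\omega$ \emph{before} it is known to be $p$-integral, and then prove that it is.

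\subsection*{Outline}
Sections \ref{secFusion} and \ref{secBurnside} fix notation and prove three elementary lemmas. Section \ref{secTransfer} proves the integrality of $\omega$ and Theorem \ref{thmA}. Section \ref{secIdem} deduces Theorems \ref{thmB}--\ref{thmD}. The application to composition products in \cite{Re} is a comparison of marks based on these theorems, and we do not repeat it.

\section{Fusion systems}\label{secFusion}
We follow the conventions of \cite{BLO}. A \emph{fusion system} $\F$ on $S$ is a category of injective homomorphisms between the subgroups of $S$. It contains all maps $c_s\colon u\mapsto sus^{-1}$ with $s\in S$, and each of its morphisms is an $\F$-isomorphism followed by an inclusion. We write $\F(P,Q)$ for the morphism sets. A subgroup is \emph{fully normalized}, or \emph{fully centralized}, if the order of its normalizer, or centralizer, in $S$ is maximal within its $\F$-conjugacy class.

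\begin{dfn}
The fusion system $\F$ is \emph{saturated} if:
\begin{enumerate}
\item[(I)] each fully normalized $P$ is fully centralized, and has $\Aut_S(P)$ as a Sylow $p$-subgroup of $\Aut_\F(P)$;
\item[(II)] each $\F$-isomorphism $\alpha\colon Q\to P$ with $P$ fully centralized extends in $\F$ to
\[N_\alpha=\{x\in N_SQ\mid\alpha c_x\alpha^{-1}\in\Aut_S(P)\}.\]
\end{enumerate}
\end{dfn}

The morphisms of a product $\F_2\x\F_1$ are the restrictions of the maps $\psi_2\x\psi_1$ with $\psi_i$ in $\F_i$. Subgroups of $\F$-graphs are $\F$-graphs. For $\psi_1,\psi_2$ in $\F$ we have
\begin{equation}\label{eqGraph}
(\psi_2\x\psi_1)\Delta(Q,\ph)=\Delta(\psi_1Q,\psi_2\ph\psi_1^{-1})
\end{equation}
whenever the left side is defined. Hence the $\F$-graphs with domain in $[P]_\F$ form one $(\F\x\F)$-conjugacy class.

\begin{lem}\label{lemNormalizer}
Let $\F$ be saturated, let $P$ be fully normalized, and let $D$ be an $\F$-graph with domain in $[P]_\F$. Then some morphism of $\F\x\F$ defined on $N_{S\x S}D$ maps $D$ onto $\Delta(P)$.
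\end{lem}

\begin{proof}
Write $D=\Delta(Q,\ph)$. By (I) and Sylow's theorem there is an $\F$-isomorphism $\alpha\colon Q\to P$ with $\alpha\Aut_S(Q)\alpha^{-1}\leq\Aut_S(P)$. Put $\gamma=\alpha\ph^{-1}\colon\ph Q\to P$, so that $(\gamma\x\alpha)D=\Delta(P)$. If $(y,x)$ normalizes $D$, then $x$ normalizes $Q$, $y$ normalizes $\ph Q$, and $c_y\ph=\ph c_x$ on $Q$. Therefore
\[\gamma c_y\gamma^{-1}=\alpha c_x\alpha^{-1}\in\Aut_S(P).\]
Thus $N_{S\x S}D\leq N_\gamma\x N_\alpha$. Since $P$ is fully centralized, (II) extends $\gamma\x\alpha$ to the latter group.
\end{proof}

\section{Burnside rings and bisets}\label{secBurnside}
Let $G$ be a finite group. For $X\in A(G)_\Q$, let $c_E(X)$ be the coefficient of $[G/E]$ in $X$, and put $W_GE=N_GE/E$. In a $G$-set $X$, exactly $\abs{W_GE}\,c_E(X)$ points have stabilizer $E$. Linearity and M\"obius inversion give the familiar formulas (cf.\ \cite{Gl})
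\begin{equation}\label{eqMobius}
\Phi_D(X)=\sum_{E\geq D}\abs{W_GE}\,c_E(X),\qquad c_D(X)=\frac1{\abs{W_GD}}\sum_{E\geq D}\mu(D,E)\Phi_E(X).
\end{equation}
So each conjugation-invariant $\Q$-valued function on the subgroups of $G$ gives the marks of exactly one element of $A(G)_\Q$.

For $a,b\in\Q$ we write $a\equiv b$ if $a-b\in\Zp$. For $D\leq H\leq N_GD$, put
\[\sigma_D^H(X)=\frac1{\abs H}\sum_{h\in H}\Phi_{\gen hD}(X).\]

\begin{lem}\label{lemOrbits}
If $c_E(X)\in\Zp$ whenever $\abs E>\abs D$, then
\[\sigma_D^H(X)\equiv[N_GD:H]\,c_D(X).\]
\end{lem}

\begin{proof}
By the orbit-counting lemma, $\sigma_D^H([G/E])$ is the number of $H$-orbits on $(G/E)^D$. This is an integer, so the terms of $X$ with $\abs E>\abs D$ may be ignored. If $\abs E\leq\abs D$, there are no fixed points unless $E$ is conjugate to $D$. Finally, $(G/D)^D=N_GD/D$ has $[N_GD:H]$ orbits under $H$.
\end{proof}

\subsection{Composition of bisets}\label{secBisets}
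A biset with $T$ acting on the left and $S$ on the right is a $(T\x S)$-set through $(t,s)x=txs^{-1}$. Composition is the bilinear extension of $X\circ Y=X\x_SY$. Exchanging the two sides gives $X^\op$, and $(X\circ Y)^\op=Y^\op\circ X^\op$. We identify $A(S)$ with $A(1,S)$, and write $\pt\in A(S,1)$ for the one-point right $S$-set.

An element $X\in A(S,T)_\Q$ is \emph{right $\F$-stable} if restricting its right action along any $\ph\in\F(P,S)$ gives the same result as restricting along the inclusion of $P$. Since marks determine elements, this says that $\Phi_{(\id\x\ph)D}(X)=\Phi_D(X)$ for all such $\ph$ and all $D\leq T\x P$. Left stability is defined symmetrically. By \eqref{eqMobius}, an element of $A(S,S)_\Q$ is $\F$-generated if and only if its marks vanish outside the $\F$-graphs.

\begin{lem}\label{lemProduct}
Let $X\in A(S,T)_\Q$, and let $Y\in A(S,S)_\Q$ be a combination of left-free bisets. If $D\leq T\x S$ has projection $P$ to $S$, then
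\[\Phi_D(X\circ Y)=\frac1{\abs S}\sum_{\ph\in\Hom(P,S)}\Phi_{(\id\x\ph)D}(X)\,\Phi_{\Delta(P,\ph)}(Y),\]
where $\Delta(P,\ph)$ again denotes the graph of $\ph$.
\end{lem}

\begin{proof}
We may assume that $X$ and $Y$ are bisets. Each point of $X\x_SY$ is represented by $\abs S$ pairs $(x,y)$. It is fixed by $(t,u)$ exactly when, for some $s\in S$, the element $(t,s)$ fixes $x$ and $(s,u)$ fixes $y$. By left-freeness the stabilizer of $y$ is the graph of a homomorphism, and $s$ must be its value at $u$. The pairs representing $D$-fixed points therefore form the disjoint union of the sets $X^{(\id\x\ph)D}\x Y^{\Delta(P,\ph)}$.
\end{proof}

\section{Integrality and the transfer map}\label{secTransfer}
From now on $\F$ is saturated.

\begin{dfn}
Let $\omega\in A(S,S)_\Q$ be the element with the marks \eqref{eqB}.
\end{dfn}

These marks are constant on $(\F\x\F)$-conjugacy classes, by \eqref{eqGraph} and because $\abs{\F(P,S)}$ depends only on $[P]_\F$. So $\omega$ is well defined, and it is left and right $\F$-stable. Its marks also show that it is $\F$-generated and that $\omega^\op=\omega$. For $Y=\omega$, Lemma \ref{lemProduct} becomes
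\begin{equation}\label{eqAverage}
\Phi_D(X\circ\omega)=\frac1{\abs{\F(P,S)}}\sum_{\ph\in\F(P,S)}\Phi_{(\id\x\ph)D}(X).
\end{equation}
In particular $\pt\circ\omega=\pt$, as all marks of $\pt$ equal $1$. Taking opposites in \eqref{eqAverage} gives the corresponding formula for composition with $\omega$ on the left.

\begin{prop}\label{propIntegral}
The element $\omega$ lies in $A(S,S)_{(p)}$.
\end{prop}

\begin{proof}
Put $G=S\x S$ and $c_D=c_D(\omega)$, which is zero unless $D$ is an $\F$-graph. We show that $c_D\in\Zp$ by downward induction on $\abs D$. Fix a fully normalized $P\leq S$, and assume that $c_E\in\Zp$ whenever $\abs E>\abs P$. We must treat the $\F$-graphs with domain in $[P]_\F$.

Write $\Delta=\Delta(P)$ and $c=c_\Delta$, and define $n$ and $w$ by \eqref{eqnw}. The group $N_G\Delta$ consists of the pairs of elements of $N_SP$ that induce the same automorphism of $P$, so it has order $\abs{N_SP}\abs{C_SP}$.

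\smallskip
\emph{Step 1: reduction to $c$.} Let $D$ be an $\F$-graph with domain in $[P]_\F$, and put $N=N_GD$. Lemma \ref{lemNormalizer} gives an embedding $\theta\colon N\to N_G\Delta$ in $\F\x\F$ with $\theta D=\Delta$. Since $\Phi_{\theta E}(\omega)=\Phi_E(\omega)$ for all $E\leq N$, Lemma \ref{lemOrbits} yields
\begin{equation}\label{eqCompare}
c_D\equiv\sigma_D^N(\omega)=\sigma_\Delta^{\theta N}(\omega)\equiv k_D\,c,\qquad\text{where }k_D=\frac{\abs{N_G\Delta}}{\abs{N_GD}}\in\Z.
\end{equation}
It therefore suffices to prove that $c\in\Zp$.

\smallskip
\emph{Step 2: the first congruence.} Let $D$ run over representatives for the $G$-conjugacy classes of $\F$-graphs whose domain is $S$-conjugate to $P$. As $\pt\circ[Q,\ph]=[Q\backslash S]$, the sum $\sum_Dc_D$ is the coefficient of $[P\backslash S]$ in $\pt\circ\omega=\pt$. Hence it is $0$ or $1$. These conjugacy classes contain $[S:N_SP]\,\abs{\F(P,S)}$ graphs in total, so
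\[\sum_Dk_D=\frac{\abs{N_G\Delta}}{\abs G}\sum_D[G:N_GD]=\frac{\abs{N_SP}\abs{C_SP}}{\abs S^2}\,[S:N_SP]\,\abs{\F(P,S)}=n.\]
Thus $n$ is an integer, and summing \eqref{eqCompare} gives
\begin{equation}\label{eqFirst}
nc\equiv0.
\end{equation}

\emph{Step 3: the second congruence.} The subgroup $H=(C_SP\x1)\Delta$ has order $\abs{C_SP}\abs P$, so its index in $N_G\Delta$ is $w$. If $h\in H\setminus\Delta$, then $\gen h\Delta$ meets $S\x1$ nontrivially and is not a graph. Only the terms with $h\in\Delta$ contribute to $\sigma_\Delta^H(\omega)$, and Lemma \ref{lemOrbits} gives
\begin{equation}\label{eqSecond}
wc\equiv\sigma_\Delta^H(\omega)=\frac{\Phi_\Delta(\omega)}{\abs{C_SP}}=\frac1n.
\end{equation}

By \eqref{eqFirst} and \eqref{eqSecond}, both brackets in the identity
\[1=n\Bigl(\frac1n-wc\Bigr)+w\,(nc)\]
lie in $\Zp$. Hence $p$ cannot divide both $n$ and $w$. If $P<S$, then $P<N_SP$, so $p\mid w$ and $p\nmid n$. If $P=S$, then $n=[\Aut_\F(S):\Aut_S(S)]$, and $p\nmid n$ by (I). In both cases \eqref{eqFirst} gives $c\in\Zp$.
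\end{proof}

\begin{mainthm}
Formula \eqref{eqA} defines an $A(\F)_{(p)}$-linear retraction $\pi\colon A(S)_{(p)}\to A(\F)_{(p)}$.
\end{mainthm}

\begin{proof}
Put $\pi(X)=\omega\circ X$, which lies in $A(S)_{(p)}$ by Proposition \ref{propIntegral}. By the left-hand version of \eqref{eqAverage}, its mark at $Q$ is the average of $\Phi_{\ph Q}(X)$ over $\ph\in\F(Q,S)$. Each $Q'\in[Q]_\F$ is the image of exactly $\abs{\Aut_\F(Q)}$ such maps, which proves \eqref{eqA}. These marks determine $\pi(X)$ and show that it is $\F$-stable.

If $Y$ is $\F$-stable, then $\Phi_{Q'}(YX)=\Phi_Q(Y)\Phi_{Q'}(X)$ for $Q'\in[Q]_\F$, so $\pi(YX)=Y\pi(X)$. Since $\pi(1)=1$, also $\pi(Y)=Y$.
\end{proof}

\section{The characteristic idempotent}\label{secIdem}
The remaining theorems are computations with marks. Recall that $q(Y)=Y/S=Y\circ[S/S]$.

\begin{lem}\label{lemCollapse}
The module $\Ach$ is closed under composition, and $q$ maps it injectively and multiplicatively into $A(\F)_{(p)}$. For $Y\in\Ach$,
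\[\Phi_P(q(Y))=\frac{\abs{\F(P,S)}}{\abs S}\,\Phi_{\Delta(P)}(Y).\]
\end{lem}

\begin{proof}
Denote the right side by $z_Y(P)$. An element of $A(S,S)_{(p)}$ lies in $\Ach$ exactly when its marks vanish outside the $\F$-graphs and its mark at an $\F$-graph depends only on the $\F$-conjugacy class of the domain. Hence $Y^\op=Y$, and $z_Y$ is constant on $\F$-conjugacy classes and determines $Y$. For right $\F$-stable $X$, Lemma \ref{lemProduct} reads
\[\Phi_D(X\circ Y)=\Phi_D(X)\,z_Y(P).\]
With $X=\pt$, this shows that $z_Y$ gives the marks of $(\pt\circ Y)^\op=q(Y)$. With $X\in\Ach$, it shows that $X\circ Y\in\Ach$ and $z_{X\circ Y}=z_Xz_Y$.
\end{proof}

\begin{mainthm}
The element $\omega$ is the unique characteristic idempotent of $\F$, and its coefficients are given by \eqref{eqCoeff}.
\end{mainthm}

\begin{proof}
Proposition \ref{propIntegral} gives $\omega\in\Ach$, and $\Phi_1(\omega)/\abs S=1$. Since $q(\omega)=1$, Lemma \ref{lemCollapse} shows that $\omega$ is idempotent.

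Let $e$ be any characteristic idempotent. Then $q(e)$ is idempotent, so each of its marks is $0$ or $1$. As $S$ is a $p$-group, all these marks are congruent modulo $p$ to $\Phi_1(q(e))=\Phi_1(e)/\abs S$, which is a unit. Thus $q(e)=1$, and $e=\omega$.

For \eqref{eqCoeff}, insert \eqref{eqB} in \eqref{eqMobius} with $D=\Delta(P,\ph)$, noting that $\abs{W_{S\x S}D}=\Phi_D([P,\ph])$. The $\F$-graphs containing $D$ are the $\Delta(Q,\psi)$ with $Q\geq P$ and $\psi|_P=\ph$. Projection identifies the subgroup interval from $D$ to $\Delta(Q,\psi)$ with that from $P$ to $Q$, so $\mu(D,\Delta(Q,\psi))=\mu(P,Q)$.
\end{proof}

\begin{mainthm}
For $X\in A(S_1,S_2)_{(p)}$, the element $\omega_2\circ X\circ\omega_1$ has the marks \eqref{eqC}, and is left $\F_2$-stable and right $\F_1$-stable.
\end{mainthm}

\begin{proof}
Let $D_i$ be the projection of $D$ to $S_i$. By \eqref{eqAverage} on both sides, the mark at $D$ is the average of $\Phi_{(\ph_2\x\ph_1)D}(X)$ over all pairs with $\ph_i\in\F_i(D_i,S_i)$. Restriction to $D$ identifies these pairs with the morphisms $D\to S_2\x S_1$ in $\F_2\x\F_1$. Each conjugate of $D$ is the image of exactly $\abs{\Aut_{\F_2\x\F_1}(D)}$ of them. This proves \eqref{eqC}, and stability follows from that formula.
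\end{proof}

\begin{mainthm}
The map $q\colon\Ach\to A(\F)_{(p)}$ is a ring isomorphism. It matches the elements $\omega\circ[P,\id]\circ\omega$ with the elements $\beta_P$, and both families are bases indexed by the classes $[P]_\F$.
\end{mainthm}

\begin{proof}
The element $\omega\circ[P,\id]\circ\omega$ lies in $\Ach$ by \eqref{eqC} and \eqref{eqGraph}. Since $\omega\circ[S/S]=[S/S]$, its image under $q$ is
\[\omega\circ[P,\id]\circ[S/S]=\omega\circ[S/P]=\beta_P.\]
The $\beta_P$ span $A(\F)_{(p)}$ because $\pi$ is surjective. Hence $q$ is a ring isomorphism by Lemma \ref{lemCollapse}.

Finally, $\abs P\,\Phi_{\ph Q}([S/P])$ counts the $s\in S$ with $c_s\ph(Q)\leq P$. For each $s$, exactly $\abs{\F(Q,P)}$ maps $\ph\in\F(Q,S)$ satisfy this condition. Averaging over $\ph$ gives
\[\Phi_Q(\beta_P)=\frac{\abs S\,\abs{\F(Q,P)}}{\abs P\,\abs{\F(Q,S)}}.\]
So $\beta_P$ depends only on $[P]_\F$. When the classes are listed by the order of their subgroups, this matrix of marks is triangular with nonzero diagonal, which proves linear independence.
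\end{proof}

\end{document}
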